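\documentclass{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath,fullpage}

\def\aut{\mathrm{aut}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the limit law for triangles\\ in random cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noy, Requil\'e and Ru\'e showed that the number of triangles in a random labeled cubic planar graph is asymptotically normal, with linear expectation and variance. We give a short proof that can be checked by hand. Inclusion--exclusion turns loops, double edges and triangles into vertex weights, and the problem reduces to a single equation with separated variables. We obtain the two constants in closed form. Their values are $0.120238$ and $0.063527$. This corrects the values $0.121974$ and $0.064985$ stated originally, which we trace to a missing factor of $2$.
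\end{abstract}

\section{Introduction and summary of results}

Labeled cubic planar graphs were counted by Bodirsky, Kang, L\"offler and McDiarmid \cite{BKLM}, who also showed that a typical one has linearly many triangles. Noy, Requil\'e and Ru\'e \cite[Theorem 7]{NRR} strengthened this to a Gaussian limit law. Later work includes the local limit of the model \cite{Stufler} and limit laws for patterns in several classes of planar maps (see \cite{Hainzl}), but we know of no other proof of the result on triangles.

The proof in \cite{NRR} follows the triangles through every level of the decomposition. It counts vertices of degree 3 in triangulations by way of 4-connected triangulations, and then writes fifteen equations for networks, classified by the number of triangles at the root. The singularity is located by computer elimination, which ends in a polynomial of degree 40. The purpose of this paper is to give a proof that needs none of these steps.

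Throughout, $n$ is even. Let $r\approx 0.101904$ be the unique solution in $(0,1/8)$ of
\begin{equation}\label{eq:r}
\frac{r}{(1+2r+r^2/4)^{3/2}}=\frac{54}{79^{3/2}}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $X_n$ be the number of triangles in a graph chosen uniformly among the labeled cubic planar graphs on $n$ vertices. Then $(X_n-\ex[X_n])/\sqrt{\var[X_n]}$ converges in distribution to the standard normal law. Moreover $\ex[X_n]=\mu n+O(1)$ and $\var[X_n]=\lambda n+O(1)$, where
\begin{align*}
\mu&=\frac{r(4+2r+r^2)}{2(2-2r-r^2)}\approx 0.120238,\\
\lambda&=\frac{r(16-80r-72r^2-4r^3+44r^4+12r^5+4r^6+r^7)}{2(2-2r-r^2)^3}\approx 0.063527.
\end{align*}
The same holds for connected cubic planar graphs.
\end{theorem}

\noindent\textbf{The constants differ from those in \cite{NRR}}, where $\mu\approx0.121974$ and $\lambda\approx0.064985$. Those values are incorrect. In Section \ref{sec:compare} we locate the error, which is visible already on the triangular prism, and check that it accounts for both of them.

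The idea of the proof is to dispose of the triangles \emph{before} decomposing the graph. We mark some of the cycles of length at most 3 and contract them. What remains is an arbitrary planar multigraph with degrees 1, 2 and 3, whose weight depends only on the degrees. Two equations describe these multigraphs, and they can be solved explicitly. The only enumerative input is Tutte's count of triangulations. No result of \cite{BKLM} or \cite{NRR} is assumed.

The ingredients have precedents. The decomposition in Section \ref{sec:networks} is a condensed form of the one in \cite{BKLM}. It was adapted to weighted cubic multigraphs in \cite{KL,NRaR}, and $54/79^{3/2}$ is the known singularity of that model (see \cite[Section 3.4]{AFL}). Inclusion--exclusion on loops and double edges is classical (see \cite{PR}), and it is applied to overlapping subgraphs in \cite{Collet}. Substitutions relating planar graphs and weighted multigraphs appear in \cite{NRamos}. Expanding vertices into triangles and inserting diamonds is familiar from the enumeration of claw-free cubic graphs \cite{PRR}. Our contribution is the substitution of Lemma \ref{lem:marking} and the resulting equation \eqref{eq:main}.

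\section{Preliminaries}

\paragraph{Analytic combinatorics.}
Let $r(w)$ be holomorphic at $w=0$, with $r(0)>0$, and let $k\ge3$ be odd. We say that a power series $f(t,w)$ has \emph{type $k$ at $r(w)$} if $F(\zeta,w)=f(r(w)\zeta,w)$ satisfies two conditions.
\begin{enumerate}
\item For some $\varepsilon>0$, $F$ extends holomorphically to $|\zeta|<1+\varepsilon$, $\zeta\notin[1,\infty)$, $|w|<\varepsilon$.
\item Near $(1,0)$, $F=\sum_j f_j(w)s^j$ is a convergent power series in $s=\sqrt{1-\zeta}$ and $w$, where $f_j=0$ for odd $j<k$ and $f_k(0)\neq0$.
\end{enumerate}
Integrating with respect to $t$ raises the type by 2, and taking the exponential preserves it. We need two standard results from \cite{FS}: Theorem VI.3, in the uniform version of Lemma IX.2, and Theorem IX.8.

\begin{lemma}[Transfer Theorem]\label{lem:transfer}
If $f$ has type $k$ at $r(w)$, then uniformly for $w$ near $0$,
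$$[t^m]f(t,w)=\frac{f_k(w)}{\Gamma(-k/2)}\,m^{-k/2-1}\,r(w)^{-m}\bigl(1+O(1/m)\bigr).$$
\end{lemma}

\begin{lemma}[Quasi-powers Theorem]\label{lem:quasi}
Let $Y_m$ be random variables with values in the non-negative integers. Suppose that $\ex[(1+w)^{Y_m}]=e^{f(w)+mg(w)}(1+O(1/m))$ uniformly in a complex neighborhood of $w=0$, where $f$ and $g$ are holomorphic and vanish at $0$. If $g'(0)+g''(0)\ne0$, then $Y_m$ is asymptotically normal, with mean $g'(0)m+O(1)$ and variance $(g'(0)+g''(0))m+O(1)$.
\end{lemma}

\paragraph{Multigraphs.}
We regard a multigraph as a set of half-edges, partitioned into vertices, in which some disjoint pairs form edges. The unpaired half-edges are called \emph{legs}; they are ordered, and they count towards degrees. Automorphisms permute half-edges and fix legs and roots. In all generating functions of multigraphs, the weight of an isomorphism class is divided by its number of automorphisms. This amounts to labeling the half-edges, so the usual rules of the symbolic method apply. For simple cubic graphs it gives the usual exponential generating function.

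\paragraph{Triangulations and 3-edge-connected cubic graphs.}
Let $T(z)=z+z^2+3z^3+\cdots$ count rooted simple triangulations of the sphere, a triangulation with $2k$ faces having weight $z^k$. Tutte \cite{Tutte} proved that
$$T=U(1-2U),\qquad\text{where } z=U(1-U)^3.$$
The polynomial $U(1-U)^3$ has a simple critical point at $U=1/4$, with value $\tau=27/256$. Hence $T$ has radius of convergence $\tau$, and near $\tau$ it is a convergent power series in $Z=\sqrt{1-z/\tau}$:
\begin{equation}\label{eq:T}
T=\frac18-\frac3{16}Z^2+\frac{\sqrt6}{24}Z^3+\cdots.
\end{equation}
In particular $T(\tau)=1/8$ and $T'(\tau)=16/9$.

A \emph{core} is a 3-edge-connected cubic planar multigraph with a directed root edge. A core is either the triple edge, which has two automorphisms, or a simple 3-connected graph. In the second case it has exactly two embeddings in the oriented sphere \cite{Whitney}, and their duals are simple triangulations. Therefore the generating function of cores is $T(z)/2$, where a core with $2k$ vertices and $3k$ edges has weight $z^k$.

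\section{Proof of the limit law}

\subsection{Networks}\label{sec:networks}

In this subsection multigraphs are connected, and vertices have degree 1, 2 or 3, with respective weights $a$, $b$ and $c$. A \emph{network} is a multigraph with two legs that is planar after its legs are joined into an edge. We also admit the \emph{trivial} network, a bare edge of weight 1. Let $W(a,b,c)$ count planar multigraphs without legs, let $\varphi$ count those with one leg, and let $y$ count networks.

\begin{lemma}\label{lem:networks}
We have
\begin{equation}\label{eq:system}
\varphi=a+b\varphi+\frac c2(\varphi^2+y),\qquad y=1+y(b+c\varphi)+\frac12T(c^2y^3),
\end{equation}
and the partial derivatives of $W$ satisfy
\begin{equation}\label{eq:W}
W_a=\varphi,\qquad 2W_b=\varphi^2+y,\qquad aW_a+2bW_b+3cW_c=\varphi^2+y-1.
\end{equation}
\end{lemma}

\begin{proof}
Deleting a marked vertex of degree 1 leaves a multigraph with one leg. Deleting a marked vertex of degree 2, with its half-edges ordered, leaves either two such multigraphs or a network, which is trivial if the vertex carried a loop. Cutting the edge of a marked half-edge has the same outcomes, except for the trivial network. This proves \eqref{eq:W}. The equation for $\varphi$ follows in the same way, by deleting the vertex that carries the leg.

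Call a non-trivial network \emph{irreducible} if no single edge separates its legs. Every network is in a unique way a sequence of irreducible ones, so $y=1+yJ$, where $J$ counts irreducible networks. Those with both legs at the same vertex contribute $b+c\varphi$ to $J$. We claim that the others arise, each exactly once, by taking a core, replacing every non-root edge with a network, and cutting the root edge. They then contribute $T(c^2y^3)/(2y)$, as required.

Take an irreducible network with legs at $v\neq v'$, and join the legs to form a multigraph $G$. Let $V$ be the set of vertices that cannot be separated from $v$ by deleting two edges of $G$. Then $v'\in V$, and by Menger's theorem any two vertices of $V$ are joined by three edge-disjoint paths. So the vertices of $V$ have degree 3 and meet no bridge, and every component $Q$ of $G-V$ sends at least two edges to $V$. If $Q$ sent three, a spanning tree of $Q$ would give a vertex of $Q$ with three edge-disjoint paths to $V$. That vertex would belong to $V$, which is absurd.

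Hence we can replace each $Q$, together with its two outgoing edges, by a single edge. The result is cubic, planar and 3-edge-connected, so it is a core rooted at $vv'$. Each $Q$ is a network, because its two points of attachment are joined by a path outside $Q$. Conversely, substituting networks into the non-root edges of a core preserves planarity and yields an irreducible network for which $V$ is the vertex set of the core.
\end{proof}

\subsection{Triangles as vertex weights}

Let $C$ and $G=e^C$ be the exponential generating functions of connected and of arbitrary simple cubic planar graphs, with $x$ marking vertices and $u$ marking triangles. We view them as series in $t=x^2$ and $w=u-1$. From now on we set
\begin{equation}\label{eq:abc}
c=x+wx^3,\qquad b=\frac{w^2x^4-x^2}{2},\qquad a=-\frac c2.
\end{equation}

\begin{lemma}\label{lem:marking}
Under the substitution \eqref{eq:abc}, the difference $C-W$ is a polynomial in $t$ and $w$. Furthermore, $y$ counts cubic networks without loops or multiple edges, with $x$ marking vertices and $u$ marking triangles.
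\end{lemma}

\begin{proof}
Consider the following six \emph{tiles}, each completed with legs so that all degrees are 3. A \emph{diamond} is $K_4$ minus an edge, and a \emph{doubled triangle} is a triangle in which one edge is doubled. The last column is $\omega x^v/\aut$.
$$
\begin{array}{|l|c|c|c|c|c|}
\hline
\text{Tile}&\text{Legs}&\text{Vertices }v&\aut&\text{Weight }\omega&\text{Contribution}\\
\hline
\text{single vertex}&3&1&1&1&x\\
\text{triangle}&3&3&1&w&wx^3\\
\text{double edge}&2&2&2&-1&-x^2/2\\
\text{diamond}&2&4&2&w^2&w^2x^4/2\\
\text{loop}&1&1&2&-1&-x/2\\
\text{doubled triangle}&1&3&4&-2w&-wx^3/2\\
\hline
\end{array}
$$
All orderings of the legs of a tile are isomorphic. The contributions of the tiles with 1, 2 and 3 legs add up to $a$, $b$ and $c$, so \eqref{eq:abc} replaces every vertex with a tile. Contracting a tile preserves planarity. So does inserting one, since a tile can be drawn in a disk with its legs reaching the boundary in any cyclic order.

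It follows that $W$ counts connected cubic planar multigraphs $H$ with a \emph{tiling}, that is, a family of subgraphs (not necessarily induced) that are copies of tiles and whose vertex sets partition that of $H$. The weight of a tiling is the product of the weights $\omega$. In the same way, $y$ counts cubic networks $H$ with a tiling. Let $H$ be different from the triple edge and from $K_4$, which is automatic if $H$ has legs. It suffices to show that the total weight of the tilings of $H$ is $u^k$ if $H$ is simple with $k$ triangles, and is $0$ if $H$ is not simple.

Call a cycle \emph{short} if its length is at most 3. As $H$ is cubic, two short cycles that meet share an edge. Their union is then a doubled triangle or a diamond, since the triple edge is excluded. A doubled triangle has only one outgoing half-edge, so it meets no further cycle. A further cycle meeting a diamond, and not contained in it, uses both outgoing half-edges; it has length at least 4 because $H\ne K_4$. Thus every component of the union of the short cycles is a tile.

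Every tile other than a single vertex lies inside one of these components, so the sum over tilings factors over the components. The factors are
$$
\begin{array}{ll}
1-1=0&\text{for a loop or a double edge},\\
1-1+2w-2w=0&\text{for a doubled triangle},\\
1+w=u&\text{for a triangle},\\
1+2w+w^2=u^2&\text{for a diamond}.
\end{array}
$$
This proves the claim.
\end{proof}

We can now solve the system. Put
$$p=1-b,\qquad q=p-c\varphi,\qquad z=c^2y^3,$$
and
\begin{equation}\label{eq:Delta}
\Delta=p^2+c^2=1+2t+\tfrac14t^2+2wt^2+\tfrac12w^2t^2(t-2)+\tfrac14w^4t^4.
\end{equation}
The first equation in \eqref{eq:system} reads $2p\varphi=c(\varphi^2+y-1)$. After completing the square, the system becomes
\begin{equation}\label{eq:q}
q^2=\Delta-c^2y,\qquad yq=1+\tfrac12T(z).
\end{equation}
Therefore $\Delta y^2=h(z)$, where $h(z)=z+(1+T(z)/2)^2$. Dividing $z=c^2y^3$ by $h(z)^{3/2}$ eliminates $y$ and separates the variables:
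\begin{equation}\label{eq:main}
\boxed{\ \Phi(z)=\Psi(t,w),\qquad\text{where}\quad \Phi(z)=\frac{z}{h(z)^{3/2}},\quad \Psi(t,w)=\frac{t(1+wt)^2}{\Delta^{3/2}}.\ }
\end{equation}
Since $\Phi(z)=z+O(z^2)$, this determines $z$ as a convergent power series in $t$ and $w$. In turn,
\begin{equation}\label{eq:qz}
q=\Delta^{1/2}\bigl(1+\tfrac12T(z)\bigr)h(z)^{-1/2}.
\end{equation}

It remains to express $C$ in terms of $q$. Using $\varphi^2+y-1=2p\varphi/c$ and $c\varphi=p-q$, we rewrite \eqref{eq:W} as
$$aW_a=-\frac{p-q}2,\qquad W_b=\frac{p(p-q)}{c^2}+\frac12,\qquad 3cW_c=\Bigl(\frac{2p^2}{c^2}+\frac12\Bigr)(p-q)-b.$$
By the chain rule,
$$x\frac{\partial W}{\partial x}=\frac{1+3wt}{1+wt}\,(aW_a+cW_c)+(2w^2t^2-t)W_b.$$
Multiplying by $t$ and using Lemma \ref{lem:marking}, we get
\begin{equation}\label{eq:C}
2t^2\,\frac{\partial C}{\partial t}=A(t,w)(p-q)+B(t,w),\qquad A(t,0)=\frac{2-2t-t^2}{3},
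\end{equation}
where $A$ and $B$ are polynomials in $t$, $w$ and $(1+wt)^{-1}$.

\subsection{Singularity analysis and proof of the main result}

We first examine the two sides of \eqref{eq:main}. The series $h=1+\sum_{k\ge1}h_kz^k$ has non-negative coefficients, with $h(\tau)=79/64$ and $h'(\tau)=26/9$. For $|z|\le\tau$ we thus have $|h(z)-1|<1$ and
$$|2h(z)-3zh'(z)|\ \ge\ 2-\sum_{k\ge1}(3k-2)h_k\tau^k\ =\ 2h(\tau)-3\tau h'(\tau)=\frac{199}{128}.$$
Hence $\Phi'=(2h-3zh')/(2h^{5/2})$ has no zero in $|z|\le\tau$. In particular $\Phi$ increases on $[0,\tau]$, from $0$ to $\sigma=\Phi(\tau)=54/79^{3/2}$.

The function $\Psi$ is holomorphic for $|t|\le1/8$ and small $w$, since there $|\Delta-1|<1$. On $[0,1/8]$ we have $\Psi_t(t,0)=(1-t-t^2/2)\Delta^{-5/2}>0$, and $\Psi(1/8,0)>0.08>\sigma$. So \eqref{eq:r} does have a unique solution $r\in(0,1/8)$. By the implicit function theorem there is a holomorphic function $r(w)$ with
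\begin{equation}\label{eq:curve}
\Psi(r(w),w)=\sigma,\qquad r(0)=r.
\end{equation}

\begin{lemma}\label{lem:sing}
The series $z$ and $q$ have type 3 at $r(w)$.
\end{lemma}

\begin{proof}
\emph{The case $w=0$.} By Lemma \ref{lem:marking}, $z(t,0)=ty^3$ has non-negative coefficients. Those of $t$, $t^3$ and $t^4$ are positive, as shown by the trivial network and by $K_4$ and the prism with an edge cut. Near $0$ this series equals $\Phi^{-1}(\Psi(t,0))$, which is real-analytic on $[0,r)$ and tends to $\tau$ as $t\to r$. By Pringsheim's theorem and monotone convergence, the series converges on $|t|\le r$ and $z(r,0)=\tau$. The strict triangle inequality then gives
\begin{equation}\label{eq:strict}
|z(t,0)|<\tau\qquad\text{for } |t|\le r,\ t\ne r.
\end{equation}

\emph{Local solutions.} Put $t=r(w)\zeta$. For each $\zeta_0$ with $|\zeta_0|\le1$ we solve \eqref{eq:main} for small $w$ and for $\zeta$ in a disk centered at $\zeta_0$, in such a way that the solution equals $z(r\zeta,0)$ when $w=0$ and $|\zeta|<1$. If $\zeta_0\ne1$, then \eqref{eq:strict} and $\Phi'\ne0$ allow us to invert $\Phi$ near $z(r\zeta_0,0)$. We take the disk disjoint from $[1,\infty)$, and small enough that $|z|<\tau$.

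Let $\zeta_0=1$ and $s=\sqrt{1-\zeta}$. By \eqref{eq:T} and \eqref{eq:curve},
$$1-\Phi/\sigma=Z^2(\alpha_0+\alpha_1Z+\cdots),\qquad 1-\Psi/\sigma=s^2e(\zeta,w),$$
with $e$ holomorphic at $(1,0)$. Here $\alpha_0>0$ and $e(1,0)>0$, because $\Phi'(\tau)$ and $\Psi_t(r,0)$ are positive. Also $\alpha_1\ne0$, because $T$ has a term in $Z^3$. Taking square roots and inverting, we find
$$Z=\beta_1S+\beta_2S^2+\cdots,\qquad S=s\sqrt{e},\quad \beta_1>0,\quad\beta_2\neq0.$$
Hence
\begin{equation}\label{eq:zlocal}
z=\tau(1-Z^2)=\tau\bigl(1-\beta_1^2S^2-2\beta_1\beta_2S^3+\cdots\bigr).
\end{equation}
This is a convergent series in $s$ and $w$, with no term in $s$ and with a non-zero coefficient of $s^3$ at $w=0$. It is holomorphic on a small disk slit along $[1,\infty)$. For $|\zeta|<1$ we have $|\arg s|<\pi/4$, so $\Re Z>0$ and $Z$ is the principal root. For $w=0$ the solution equals $\Phi^{-1}(\Psi)$ at real $\zeta<1$, and therefore equals $z(r\zeta,0)$ wherever $|\zeta|<1$.

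\emph{Gluing.} Finitely many of these disks, including those centered at $0$ and $1$, cover $|\zeta|\le1$. If two of them meet, their intersection is convex, avoids the slit, and contains a point $\zeta_1$ with $|\zeta_1|<1$. Both solutions take the value $z(r\zeta_1,0)$ at $(\zeta_1,0)$, and $\Phi$ is injective near that value. So they agree near $(\zeta_1,0)$, and hence on their common domain. Thus $z$ has type 3.

Finally, \eqref{eq:qz} continues $q$ to the same domain. Near $(t,w,z)=(r,0,\tau)$, Equations \eqref{eq:q} give $q\neq0$ and $q=\bigl(\Delta-(c^4z)^{1/3}\bigr)^{1/2}$. This is a holomorphic function of $(t,w,z)$ with non-zero derivative in $z$, so \eqref{eq:zlocal} shows that $q$ has type 3.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}.}
Since $A(r,0)\ne0$, Equation \eqref{eq:C} and Lemma \ref{lem:sing} show that $\partial C/\partial t$ has type 3 at $r(w)$. (Division by $t^2$ creates no pole, as $C$ is a power series.) Therefore $C$ and $G=e^C$ have type 5. For $n=2m$, Lemma \ref{lem:transfer} gives
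$$\ex[(1+w)^{X_n}]=\frac{[t^m]G(t,w)}{[t^m]G(t,0)}=e^{f(w)+mg(w)}\bigl(1+O(1/m)\bigr),\qquad g(w)=\log\frac{r}{r(w)},$$
with $f$ holomorphic and $f(0)=0$. The same estimate holds for connected graphs, with a different $f$.

Differentiating \eqref{eq:curve} we get $g'(w)=\nu(r(w),w)$, where $\nu=\Psi_w/(t\Psi_t)$. By \eqref{eq:Delta},
$$\nu=\frac{4t\Delta-3(1+wt)\Delta_w}{2(1+3wt)\Delta-3(1+wt)t\Delta_t}
=\frac{t(4+2t+t^2)+wt^2(6-t)+O(w^2)}{2-2t-t^2+2wt(3-t)+O(w^2)}.$$
Thus $g'(0)=\nu(r,0)=2\mu$. Differentiating again, $g''(0)=\nu_w-r\nu\nu_t$, evaluated at $(r,0)$, where
$$\nu_w=-\frac{3r^2(4+6r+2r^2-r^3)}{(2-2r-r^2)^2},\qquad \nu_t=\frac{8+8r+6r^2-4r^3-r^4}{(2-2r-r^2)^2}.$$
Adding up gives $g'(0)+g''(0)=2\lambda$. We have $\lambda>0$, since $16-80r-72r^2-4r^3>0$ for $0<r<1/8$. Lemma \ref{lem:quasi} completes the proof. \qed

\section{Comparison with the original constants}\label{sec:compare}

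This section is not needed for the proof. It refers to the arXiv version of \cite{NRR}; we have not compared it with the journal version.

For $u=1$ the two analyses agree. Squaring \eqref{eq:r} gives $729(r^2+8r+4)^3=16\cdot79^3r^2$, which is Equation (1) of \cite{NRR} with $r=x^2$.

The difference arises in the proof of \cite[Lemma 18]{NRR}. There, 3-connected cubic planar graphs whose directed root edge lies in a triangle are counted by $M_1=\frac12T_1$. The series $T_1$, as computed there, counts triangulations with a root vertex of degree 3. Dually, it counts cubic maps with a triangle on one \emph{prescribed} side of the root edge. The triangle can lie on either side, so the correct relation is $M_1=T_1$, and the complementary series $M_0$ must be reduced accordingly.

The prism shows the error directly. It has 60 labelings, and 12 of its 18 directed edges lie in triangles. So it contributes $60\cdot12\,u^2x^6/6!=u^2x^6$ to the series $H_1$ of that lemma, whereas the formula given there yields $u^2x^6/2$.

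In our notation, the two equations for the singularity in \cite[Lemma 20]{NRR} are equivalent to
$$z=\tau,\qquad yq=\frac{17}{16}+\frac{wt(5+32wt)}{512(1+wt)^2},\qquad\text{where } q^2=\Delta-c^2y.$$
By \eqref{eq:q} the correct equation is $yq=17/16$. The extra term comes from the missing half of $M_1$, and it vanishes at $u=1$. Keeping it and differentiating as above gives $0.121974$ and $0.064985$, the two constants of \cite{NRR}. The count of triangle-free graphs in \cite{NRR} relies on the same lemma; we do not revisit it here.

As an independent check of our equations, expanding \eqref{eq:q} and the formula for $x\,\partial W/\partial x$ gives
$$[x^6]\,C=\frac{u^2}{12},\qquad [x^8]\,C=\frac1{48}+\frac{u^2}{4}+\frac{u^4}{16}.$$
The first coefficient corresponds to the prism. The second corresponds to the three connected cubic planar graphs on 8 vertices, which have 0, 2 and 4 triangles, and 48, 4 and 16 automorphisms.

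\end{document}
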